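# The zeta function and cohomology of the stack of finite commutative group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopuhaä-Zwakenberg computed the zeta function of the stack of truncated Barsotti–Tate groups. We remove the Barsotti–Tate hypothesis. We stratify the stack of all commutative group schemes of order $p^N$ in characteristic $p$, and compute the zeta function and the $\ell$-adic cohomology ring of every stratum. The truncated Barsotti–Tate stacks are particular strata. The compactly supported cohomology of the whole stack is pure, and its Betti numbers are given by an infinite product. For odd $p$ we also obtain the zeta functions for group schemes with a perfect alternating pairing.

## 1. Introduction

Fix a prime $p$. Throughout, $q$ is a power of $p$, and
$$z=q^{-1},\qquad (z)_n=\prod_{j=1}^n(1-z^j),\qquad (z^2)_n=\prod_{j=1}^n(1-z^{2j}).$$
The *mass* $\#\mathcal G$ of a groupoid is the sum of $1/|\mathrm{Aut}(x)|$ over its isomorphism classes. The zeta function of a finite type stack $\mathcal X$ over $\mathbb F_p$ is
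$$Z(\mathcal X,t)=\exp\sum_{r\ge1}\#\mathcal X(\mathbb F_{p^r})\,t^r/r .$$
If there are integers $n_j\ge0$ with $\#\mathcal X(\mathbb F_q)=\sum_{j\ge0}n_jz^j$ for all $q$, then
$$Z(\mathcal X,t)=\prod_{j\ge0}(1-p^{-j}t)^{-n_j}.\tag{1}$$

### Previous results

Let $\mathsf{BT}_n^{h,d}$ be the stack of truncated Barsotti–Tate groups of level $n$, height $h$ and dimension $d$. Lopuhaä-Zwakenberg [LZ, Theorem 1.2] computed its zeta function. His formula is equivalent to
$$\#\mathsf{BT}_n^{h,d}(\mathbb F_q)=\frac{(z)_h}{(z)_d(z)_{h-d}}.\tag{2}$$
He also computed the zeta functions of stacks of $G$-zips [LZ, Theorem 1.1].

Brokemper [Br] computed the Chow ring of $\mathsf{BT}^{h,d}_n$ with $p$ inverted, and Chow rings of stacks of $G$-zips. For split reductive $G$, Yaylali [Ya] showed that the stacks of truncated local $G$-shtukas of Viehmann–Wedhorn [VW] have the same compactly supported motives as stacks of $G$-zips. Cais, Ellenberg and Zureick-Brown [CEZ] computed statistics of principally quasi-polarized $p$-divisible groups over finite fields.

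For group schemes, these results concern Dieudonné modules that are free over a ring of (truncated) Witt vectors. I know of no earlier computation of the zeta function or the cohomology of the stack of all finite commutative group schemes.

### New results

Let $\mathcal C_N$ be the stack over $\mathbb F_p$ of finite locally free commutative group schemes of order $p^N$. It is the quotient by $\mathrm{GL}_{p^N}$ of an affine scheme of finite type parametrizing Hopf algebra structures.

A *type* is a finitely supported family $\tau=(a_i,b_i,c_i)_{i\ge1}$ of nonnegative integers. Put
$$m_i=a_i+b_i+c_i+c_{i+1},\qquad |\tau|=\sum_i i\,m_i .$$
Write $G[f]$ for the kernel of $f$, and $F,V$ for Frobenius and Verschiebung. We show in §2 that every commutative group scheme $G$ of order $p^N$ over a perfect field has a unique type, with $|\tau|=N$, such that for all $j\ge0$
$$\begin{aligned}
\log_p|G[p^j]|&=\sum_i m_i\min(i,j),\\
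\log_p\frac{|G[p^jF]|}{|G[p^j]|}&=\sum_{i>j}(a_i+c_i),\\
\log_p\frac{|G[p^jV]|}{|G[p^j]|}&=\sum_{i>j}(b_i+c_i).
\end{aligned}\tag{3}$$
Orders of kernels are upper semicontinuous. So the groups of type $\tau$ form a locally closed substack $\mathcal C_\tau$, which we give the reduced structure. There are finitely many such strata in $\mathcal C_N$.

Call a locally closed substack of $\mathcal C_N$ *saturated* if its set of points is a union of strata. Examples are $\mathcal C_N$ itself, the groups killed by $p^n$, and the groups whose Lie algebra has a given dimension.

**Theorem A.** *For every type $\tau$ and every $q$,*
$$\#\mathcal C_\tau(\mathbb F_q)=\mu_\tau(z):=\prod_{i\ge1}\frac{z^{c_i^2}\,(z)_{m_i}}{(z)_{a_i}(z)_{b_i}(z)_{c_i}^2}.$$
*Hence the zeta function of any saturated $\mathcal X$ is given by (1), with $\sum_j n_jz^j=\sum_{\mathcal C_\tau\subset\mathcal X}\mu_\tau(z)$. It is rational if and only if $|G[p]|=|G[F]|\cdot|G[V]|$ for every geometric point $G$ of $\mathcal X$.*

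The stack $\mathsf{BT}_n^{h,d}$ is the stratum with $a_n=d$, $b_n=h-d$ and all other entries zero. So Theorem A contains (2), and our proof does not use (2). The independence of $n$ in (2) also generalizes: if $c_1=0$, shifting all indices of $\tau$ up by one does not change $\mu_\tau$.

**Theorem B.** *Summing over the isomorphism classes of commutative group schemes of $p$-power order over $\mathbb F_q$,*
$$\sum_G\frac{u^{\dim\mathrm{Lie}\,G}\;T^{\log_p|G|}}{|\mathrm{Aut}\,G|}=\prod_{i\ge1}\Bigl(\frac1{1-T^i}\prod_{j\ge0}\frac1{1-uz^jT^i}\Bigr).$$
*In particular $Z(\mathcal C_N,t)=\prod_{j\ge0}(1-p^{-j}t)^{-\beta(N,j)}$, where*
$$\sum_{N,j}\beta(N,j)\,T^Nz^j=\prod_{i\ge1}\Bigl(\frac1{(1-T^i)^2}\prod_{j\ge1}\frac1{1-z^jT^i}\Bigr).$$

For example, the eight types with $|\tau|=2$ give
$$\#\mathcal C_2(\mathbb F_q)=5+z+\frac{2z(1+z)}{1-z}+\frac{z^4}{(z)_2}=5+3z+4z^2+4z^3+5z^4+\cdots,$$
in agreement with the product.

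Next we lift these formulas to cohomology, taken over $\overline{\mathbb F}_p$ with coefficients in $\mathbb Q_\ell$, $\ell\ne p$. Given $\tau$, take disjoint sets of variables $\mathsf A_i,\mathsf B_i,\mathsf C_i^0,\mathsf C_i^1$ of sizes $a_i,b_i,c_i,c_i$. Let $S$ be the polynomial ring over $\mathbb Q_\ell$ in all these variables. Let $\Lambda\subset S$ consist of the polynomials that are symmetric in each set. Let $I\subset\Lambda$ be the ideal generated by
$$e_j(\mathsf A_i,\mathsf B_i,\mathsf C^0_i,\mathsf C^1_{i+1})-p^j\,e_j(\mathsf A_i,\mathsf B_i,\mathsf C^1_i,\mathsf C^0_{i+1})\qquad(i\ge1,\ 1\le j\le m_i),\tag{4}$$
where $e_j$ is the elementary symmetric polynomial.

**Theorem C.**

1. *The stratum $\mathcal C_\tau$ has the same perfection as a smooth connected stack of dimension $-\sum c_i^2$. Its cohomology ring is $\Lambda/I$, with the variables in degree $2$.*
2. *Let $\mathcal X$ be saturated, with $n_j$ as in Theorem A. Then $H_c^{-2j}(\mathcal X)$ has dimension $n_j$ for $j\ge0$, and all eigenvalues of geometric Frobenius on it equal $p^{-j}$. All other $H^k_c(\mathcal X)$ vanish. In particular $\dim H_c^{-2j}(\mathcal C_N)=\beta(N,j)$.*

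Finally, let $p$ be odd. Let $\mathcal S_g$ be the stack of pairs $(G,\lambda)$, where $G\in\mathcal C_{2g}$ and $\lambda\colon G\to G^D$ is an isomorphism to the Cartier dual with $\lambda^D=-\lambda$. Kernels of polarizations of $p$-power degree are examples. Let $\mathcal S_\tau$ be the locus where $G$ has type $\tau$.

**Theorem D.** *Let $p$ be odd. The stratum $\mathcal S_\tau$ is empty unless $a_i=b_i$ and $c_i=2\gamma_i$ is even for all $i$. In that case*
$$\#\mathcal S_\tau(\mathbb F_q)=\prod_{i\ge1}\frac{z^{\gamma_i(2\gamma_i+1)}\,(z^2)_{a_i+\gamma_i+\gamma_{i+1}}}{(z)_{a_i}\,(z^2)_{\gamma_i}^2}.\tag{5}$$
*Moreover,*
$$\sum_{g\ge0}\#\mathcal S_g(\mathbb F_q)\,T^g=\prod_{i\ge1}\Bigl(\frac1{1-T^i}\prod_{j\ge0}\frac1{1-z^{2j+1}T^i}\Bigr).\tag{6}$$

The zeta functions again follow from (1). For $a_n=b_n=g$ and all other entries zero, (5) equals $\prod_{j=1}^g(1+z^j)$. This is the count of [LZ, Theorem 1.1] in the Siegel case. We make no new claim about $G$-zips for general $G$.

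### Method

As in the theory of $F$-zips [MW], we separate a Dieudonné module into a linear object and a Frobenius-semilinear gluing. The linear objects have a discrete classification even for non-free modules. In equal characteristic this is the classification by $ab$-diagrams used by Kraft and Procesi [KP].

The resulting masses depend only on $q$. We may therefore replace $W(\mathbb F_q)$ by $\mathbb F_q[[\pi]]$, and Frobenius by the identity. The product formulas then become counts of commuting matrices, which we carry out by the methods of Feit–Fine [FF] and Fulman–Guralnick [FG]. The matrix count corresponding to groups killed by $p$ was studied by Huang [Hu]. The relations (4) generalize those found by Brokemper.

## 2. Dieudonné modules and chains

Let $(O,\pi)$ be either a complete discrete valuation ring with a uniformizer, or $(W(R),p)$ for a perfect $\mathbb F_p$-algebra $R$. In both cases put $R=O/\pi$. Let $\sigma$ be an automorphism of $O$ fixing $\pi$. For Witt vectors we take the Frobenius.

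A *Dieudonné module* over $(O,\sigma)$ is a finitely presented $O$-module $M$ of projective dimension at most one, killed by a power of $\pi$, with linear maps $F\colon\sigma^*M\to M$ and $V\colon M\to\sigma^*M$ such that $FV=\pi$ and $VF=\pi$.

We use the following theorem. It is classical over perfect fields, and is due to Berthelot and Gabber in general; see [La, §6].

> For a perfect ring $R$, finite locally free commutative group schemes of $p$-power order over $R$ are anti-equivalent to Dieudonné modules over $W(R)$, compatibly with base change. The maps $F,V$ are induced by Frobenius and Verschiebung. Over a perfect field the functor is exact, and $\log_p|G|$ is the length of $M$.

A *chain* is a finitely presented $\mathbb Z/2$-graded $O$-module $E=E_0\oplus E_1$, killed by a power of $\pi$, with an odd linear endomorphism $\Pi$ such that $\Pi^2=\pi$. Morphisms of chains preserve the grading.

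A Dieudonné module gives a chain: take $E_1=M$ and $E_0=\sigma^*M$, with $\Pi=F$ on $E_0$ and $\Pi=V$ on $E_1$. This gives an equivalence between Dieudonné modules and pairs
$$(E,\ \varphi\colon\sigma^*E_1\xrightarrow{\sim}E_0),\tag{7}$$
where $E$ is a chain of projective dimension at most one over $O$. No compatibility between $\varphi$ and $\Pi$ is required.

For $l\ge1$ and $\varepsilon\in\mathbb Z/2$, let $U(l,\varepsilon)=O[\Pi]/(\Pi^2-\pi,\Pi^l)$, with generator in degree $\varepsilon$. Its part of degree $\varepsilon$ is $O/\pi^{\lceil l/2\rceil}$, and its other part is $O/\pi^{\lfloor l/2\rfloor}$. Put $\mathrm{gr}^jE=\Pi^jE/\Pi^{j+1}E$. This is a finitely generated graded $R$-module.

**Lemma 1.** *If all $\mathrm{gr}^jE$ are projective over $R$, then Zariski locally on $\operatorname{Spec}R$ the chain $E$ is a direct sum of chains $U(l,\varepsilon)$. The multiplicities are uniquely determined.*

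*Proof.* Let $K_l$ be the kernel of the surjection $\Pi^l\colon\mathrm{gr}^0E\to\mathrm{gr}^lE$. The $K_l$ form a finite increasing filtration of $\mathrm{gr}^0E$ by graded direct summands. After localizing, both graded parts of each $K_l/K_{l-1}$ are free. Choose homogeneous elements $\bar e_s\in K_{l_s}$ such that those with $l_s=l$ give a basis of $K_l/K_{l-1}$.

Lift $\bar e_s$ to a homogeneous $e_s\in E$, of degree $\varepsilon_s$. Then $\Pi^{l_s}e_s=\Pi^{l_s+1}y$ for some $y$ of degree $\varepsilon_s+1$. Replacing $e_s$ by $e_s-\Pi y$, we get $\Pi^{l_s}e_s=0$. The resulting map $\bigoplus_sU(l_s,\varepsilon_s)\to E$ is an isomorphism on each $\mathrm{gr}^j$, so it is an isomorphism.

The rank of $(\mathrm{gr}^jE)_{\varepsilon+j}$ is the number of summands $U(l,\varepsilon)$ with $l>j$. This gives uniqueness. ∎

Now let $O$ be a discrete valuation ring, so that Lemma 1 applies to every chain. Let $n(l,\varepsilon)$ be the multiplicities. The multiplicity of $O/\pi^i$ in $E_\varepsilon$ is
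$$n(2i,1)+n(2i,0)+n(2i-1,\varepsilon)+n(2i+1,\varepsilon+1).\tag{8}$$
Since $\sigma^*E_1\cong E_1$, a map $\varphi$ as in (7) exists exactly when $E_0\cong E_1$. By (8), this says that $n(2i-1,0)-n(2i-1,1)$ is independent of $i$. The difference vanishes for large $i$, so it must vanish for all $i$. The chains underlying Dieudonné modules are therefore exactly
$$E_\tau=\bigoplus_{i\ge1}U(2i,1)^{a_i}\oplus U(2i,0)^{b_i}\oplus U(2i-1,0)^{c_i}\oplus U(2i-1,1)^{c_i}.$$
We call $\tau$ the type of the Dieudonné module. By (8), its underlying module is $M\cong\bigoplus_i(O/\pi^i)^{m_i}$.

Kernels on $G$ correspond to cokernels on $M$, which gives the first line of (3). The left sides of the other two lines are the dimensions of $(\mathrm{gr}^{2j}E)_1$ and $(\mathrm{gr}^{2j}E)_0$, so those lines hold too. Conversely, (3) determines $m_i$, $a_i+c_i$ and $b_i+c_i$. It therefore determines $c_i-c_{i+1}$, and hence $\tau$. We note two consequences of (3):
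$$\dim\mathrm{Lie}\,G=\log_p|G[F]|=\sum_i(a_i+c_i),\qquad p^{c_1}=\frac{|G[F]|\,|G[V]|}{|G[p]|}.\tag{9}$$

For $n\ge2$, the group $G$ is truncated Barsotti–Tate of level $n$ exactly when $M$ is free over $W_n$. This means $m_i=0$ for $i\neq n$, which forces all $c_i$ to vanish. For $n=1$ the conditions are $pM=0$ and $\ker F=\operatorname{im}V$. Given the first, the second says $c_1=0$. This justifies our description of $\mathsf{BT}_n^{h,d}$ as a stratum.

## 3. Proofs of Theorems A and B

**Proposition 2.** *Let $O$ be any complete discrete valuation ring with residue field $\mathbb F_q$, and let $\sigma$ be any automorphism fixing $\pi$. The groupoid of Dieudonné modules of type $\tau$ over $(O,\sigma)$ has mass $\mu_\tau(z)$.*

*Proof.* Put $E=E_\tau$ and $M=E_1$. By (7), the groupoid is the action groupoid of $\mathrm{Aut}(E)$ on $\mathrm{Isom}_O(\sigma^*E_1,E_0)$. Its mass is therefore $|\mathrm{Aut}_O(M)|/|\mathrm{Aut}(E)|$.

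The endomorphism rings of $O/\pi^i$ and of $U(l,\varepsilon)$ are local with residue field $\mathbb F_q$. So, modulo their radicals, $\mathrm{End}_O(M)$ and $\mathrm{End}(E)$ are products of matrix algebras over $\mathbb F_q$ whose sizes are the multiplicities. A proportion $(z)_n$ of all $n\times n$ matrices is invertible. Hence
$$\frac{|\mathrm{Aut}_O(M)|}{|\mathrm{Aut}(E)|}=\frac{|\mathrm{End}_O(M)|}{|\mathrm{End}(E)|}\prod_i\frac{(z)_{m_i}}{(z)_{a_i}(z)_{b_i}(z)_{c_i}^2}.$$
It remains to prove that
$$\operatorname{length}\mathrm{End}(E)-\operatorname{length}\mathrm{End}_O(M)=\sum_ic_i^2.\tag{10}$$

Put $k_i=\sum_{j\ge i}m_j$. Then $\mathrm{End}_O(M)$ has length $\sum_{i,j}m_im_j\min(i,j)=\sum_i k_i^2$.

The module $\mathrm{Hom}(U(l,\varepsilon),U(l',\varepsilon'))$ is the degree $\varepsilon$ part of the kernel of $\Pi^l$ on $U(l',\varepsilon')$. That kernel has length $\min(l,l')$, and its composition factors alternate in degree. If the minimum is even, the Hom module has length $\frac12\min(l,l')$. If it is odd, the length is $\frac12(\min(l,l')\pm1)$, and changing either $\varepsilon$ or $\varepsilon'$ reverses the sign.

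In the odd case one of $l,l'$ is odd, and the two chains of that length have the same multiplicity in $E$. So the signs cancel when we sum over all pairs of summands. Writing $E=\bigoplus_sU(l_s,\varepsilon_s)$ and $r_j=\#\{s:l_s\ge j\}$, we obtain
$$\operatorname{length}\mathrm{End}(E)=\tfrac12\sum_{s,s'}\min(l_s,l_{s'})=\tfrac12\sum_jr_j^2 .$$
From the definitions, $r_{2i-1}=k_i+c_i$ and $r_{2i}=k_i-c_i$. So this length is $\sum_i(k_i^2+c_i^2)$, which proves (10). ∎

**Proof of Theorem A.** The mass formula is Proposition 2 for $O=W(\mathbb F_q)$. Rewrite it as
$$\mu_\tau(z)=\frac{z^{\sum c_i^2}}{(z)_{c_1}}\prod_i\frac{(z)_{m_i}}{(z)_{a_i}(z)_{b_i}(z)_{c_i}(z)_{c_{i+1}}}.$$
The factors of the product are Gaussian multinomial coefficients, so they are nonzero polynomials with nonnegative integer coefficients. Thus $\mu_\tau$ has nonnegative integer coefficients, and it is a polynomial exactly when $c_1=0$.

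So (1) applies. The product (1) has a pole of order $n_j$ at $t=p^j$. It is therefore rational exactly when almost all $n_j$ vanish, that is, when $c_1=0$ on every stratum of $\mathcal X$. Now use (9). ∎

**Proof of Theorem B.** By Proposition 2 and (9), the left side equals
$$\sum_\tau\mu_\tau(z)\,u^{\sum(a_i+c_i)}\,T^{|\tau|}.$$
Apply Proposition 2 again, now with $O=\mathbb F_q[[\pi]]$ and $\sigma=\mathrm{id}$. A Dieudonné module is then a finite-dimensional $\mathbb F_q$-vector space $M$ with commuting operators $X=F$ and $Y=V$ such that $XY$ is nilpotent. The element $\pi$ acts as $XY$. We have $|\tau|=\dim M$ and $\sum(a_i+c_i)=\dim\operatorname{coker}X$.

The Fitting decomposition for $X$ splits $M$ canonically into two parts, so the series is a product of two factors.

On the first part, $X$ is invertible and $Y$ is nilpotent. For each Jordan type of $Y$, the operator $X$ ranges over $\mathrm{Aut}(M,Y)$, so the mass is $1$. This part contributes $\prod_i(1-T^i)^{-1}$.

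On the second part, $X$ is nilpotent and $Y$ is any operator commuting with it. If $X$ has $\nu_i$ Jordan blocks of size $i$, the mass is
$$\frac{|\mathrm{End}(M,X)|}{|\mathrm{Aut}(M,X)|}=\prod_i\frac1{(z)_{\nu_i}},$$
and the weight is $\prod_i(uT^i)^{\nu_i}$. By Euler's identity
$$\sum_{n\ge0}\frac{x^n}{(z)_n}=\prod_{j\ge0}\frac1{1-xz^j},\tag{11}$$
this part contributes $\prod_{i\ge1,\,j\ge0}(1-uz^jT^i)^{-1}$. ∎

## 4. Proof of Theorem C

The $\ell$-adic cohomology of a finite type quotient stack, with or without supports, depends only on its perfection. We may therefore work with functors on perfect rings; see [Zh, Appendix A] for this formalism. In this section $E_\tau$ denotes the standard chain over $\mathbb Z_p$.

### Step 1. Local triviality

**Lemma 3.** *Let $R$ be perfect, and let $E$ be a chain over $W(R)$. Suppose that $E\otimes W(\kappa)\cong E_\tau\otimes W(\kappa)$ for every residue field $\kappa$ of $R$. Then Zariski locally $E\cong E_\tau\otimes W(R)$.*

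*Proof.* By Lemma 1 it suffices to show that each $\mathrm{gr}^jE$ is projective. We use induction on $j$.

Since $p$ is a nonzerodivisor in $W(R)$ and in $W(\kappa)$, we have $\mathrm{Tor}_1^{W(R)}(P,W(\kappa))=0$ for every projective $R$-module $P$. By induction $E/\Pi^jE$ is an iterated extension of such modules. Hence
$$0\to\mathrm{gr}^jE\to E/\Pi^{j+1}E\to E/\Pi^jE\to0$$
stays exact after tensoring with $W(\kappa)$. This gives $\mathrm{gr}^jE\otimes_R\kappa=\mathrm{gr}^j(E\otimes W(\kappa))$, whose dimension does not depend on $\kappa$. A finitely generated module of constant fibre dimension over a reduced ring is projective. ∎

### Step 2. A quotient presentation

Let $D$ be a $\mathbb Z_p$-algebra of finite cardinality, with radical $J$, such that $D/J=\prod\mathrm{Mat}_n(\mathbb F_p)$. The functor $R\mapsto(D\otimes W(R))^\times$ is an extension of the perfection of $\prod\mathrm{GL}_n$ by the unipotent group $R\mapsto1+J\otimes W(R)$. As a scheme, this kernel is a perfect affine space. So the functor is the perfection of a smooth connected affine group, of dimension equal to the length of $D$.

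Using their given cyclic decompositions, identify both graded parts of $E_\tau$ with $M=\bigoplus(\mathbb Z/p^i)^{m_i}$. Let $H$ and $K$ be the groups attached to $D=\mathrm{End}(E_\tau)$ and $D=\mathrm{End}(M)$. Since $W(R)$ is flat over $\mathbb Z_p$,
$$H(R)=\mathrm{Aut}(E_\tau\otimes W(R)),\qquad K(R)=\mathrm{Aut}(M\otimes W(R)).$$
Their reductive quotients are the perfections of
$$L=\prod_i\mathrm{GL}_{a_i}\times\mathrm{GL}_{b_i}\times\mathrm{GL}_{c_i}\times\mathrm{GL}_{c_i},\qquad \bar K=\prod_i\mathrm{GL}_{m_i}.$$
Let $\rho_0,\rho_1\colon H\to K$ be the restrictions to the two graded parts. Dieudonné theory, (7) and Lemma 3 give
$$\mathcal C_\tau^{\rm perf}\cong[H\backslash K],\qquad h\cdot\varphi=\rho_0(h)\,\varphi\,\sigma(\rho_1(h))^{-1}.$$

The homomorphisms $\rho_0$ and $\sigma\rho_1$ descend to smooth models of $H$ and $K$ after precomposition with a power of Frobenius. Frobenius is an automorphism of $H$, so this does not change the quotient. Hence $[H\backslash K]$ is the perfection of a smooth connected stack. Its dimension is $-\sum c_i^2$ by (10).

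### Step 3. Reduction to a torus

Let $\mathbb T\subset H$ be the torus that scales each summand $U(l,\varepsilon)$ by a Teichmüller representative. It maps isomorphically onto a maximal torus of $L$. We identify $H^*(B\mathbb T)$ with $S$, attaching $\mathsf A_i$, $\mathsf B_i$ and $\mathsf C_i^\varepsilon$ to the summands $U(2i,1)$, $U(2i,0)$ and $U(2i-1,\varepsilon)$. Then $H^*(BH)=H^*(BL)=\Lambda$.

The map $[\mathbb T\backslash K]\to[H\backslash K]$ is a composite of affine space fibrations and the full flag bundle for $L$. The map $K\to\bar K$ is a $\mathbb T$-equivariant affine space fibration. Homotopy invariance and the projective bundle theorem give
$$H^*(\mathcal C_\tau)\otimes_\Lambda S\cong H^*([\mathbb T\backslash K])\cong H^*([\mathbb T\backslash\bar K]).\tag{12}$$

The stack $[\mathbb T\backslash\bar K]$ is the fibre product over $B\mathbb T$ of stacks $\mathrm{Isom}(\mathcal V_i',\mathcal V_i)$, where $\mathcal V_i$ and $\mathcal V_i'$ are sums of $m_i$ line bundles. Frobenius raises characters of $\mathbb T$ to the $p$-th power. So by (8), the Chern roots of $\mathcal V_i$ and $\mathcal V'_i$ are respectively
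$$(\mathsf A_i,\mathsf B_i,\mathsf C_i^0,\mathsf C^1_{i+1})\qquad\text{and}\qquad p\cdot(\mathsf A_i,\mathsf B_i,\mathsf C_i^1,\mathsf C^0_{i+1}).\tag{13}$$

### Step 4. Regularity

**Lemma 4.** *The ideal $IS$ has height $\sum m_i$. Hence any $\sum m_i$ homogeneous generators of $IS$ form a regular sequence in $S$.*

*Proof.* The ring $S$ has $\sum m_i+c_1$ variables. The $\sum m_i$ equations (4) say that, for each $i$, the two lists in (13) agree as multisets. Add the $c_1$ equations saying that $\mathsf C^1_1=p\cdot\mathsf C_1^0$ as multisets.

Take a common zero over $\overline{\mathbb Q}_\ell$, and let $\Omega$ be the multiset of all its coordinates. The union of all these equalities reads $\Omega=p\cdot\Omega$. Since $\Omega$ is finite and $p$ is not a root of unity, all coordinates are zero. So the enlarged list of equations is a homogeneous system of parameters. Both claims follow because $S$ is Cohen–Macaulay. ∎

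### Step 5. The cohomology ring

Fix $i$ and drop it from the notation. Write $\mathcal V'=\bigoplus_{j=1}^m\mathcal L_j$, and let $y_j$ be the first Chern class of $\mathcal L_j$. Let $P(\xi)=\prod_j(\xi-v_j)$, where the $v_j$ are the Chern roots of $\mathcal V$. Define homogeneous elements $d_j\in S$ by
$$P(\xi)=\prod_{s=1}^m(\xi-y_s)+\sum_{j=1}^md_j\prod_{s<j}(\xi-y_s).\tag{14}$$
The $d_j$ generate the same ideal as the coefficients of $P(\xi)-\prod_s(\xi-y_s)$. Up to sign, those coefficients are the elements (4) for this $i$.

Let $\mathcal Y_j$ classify embeddings of $\mathcal L_1\oplus\dots\oplus\mathcal L_j$ as a subbundle of $\mathcal V$. Thus $\mathcal Y_m=\mathrm{Isom}(\mathcal V',\mathcal V)$. Let $\mathcal Q$ be the quotient bundle on $\mathcal Y_{j-1}$. Then $\mathcal Y_j$ is an affine bundle over the complement of the zero section in $\mathcal Hom(\mathcal L_j,\mathcal Q)$.

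On $\mathcal Y_{j-1}$, the Whitney formula gives $P(\xi)=P_{\mathcal Q}(\xi)\prod_{s<j}(\xi-y_s)$, where $P_{\mathcal Q}$ is the monic polynomial whose roots are the Chern roots of $\mathcal Q$. By (14) and uniqueness of division by a monic polynomial, $P_{\mathcal Q}(y_j)=d_j$. So the Euler class of $\mathcal Hom(\mathcal L_j,\mathcal Q)$ is $\pm d_j$. If $d_j$ is a nonzerodivisor in $H^*(\mathcal Y_{j-1})$, the Gysin sequence gives
$$H^*(\mathcal Y_j)=H^*(\mathcal Y_{j-1})/(d_j).$$

Starting from $B\mathbb T$, perform this construction for each $i$ in turn. By Lemma 4, all the elements $d_j$ so obtained together form a regular sequence. The nonzerodivisor condition therefore holds at every stage, and
$$H^*([\mathbb T\backslash\bar K])=S/IS.$$
Since $S$ is faithfully flat over $\Lambda$, (12) shows that $\Lambda\to H^*(\mathcal C_\tau)$ is surjective with kernel $I$. This proves part 1.

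### Step 6. Compact supports

By Lemma 4 and faithful flatness, the elements (4) form a regular sequence in $\Lambda$. Therefore
$$\sum_j\dim H^{2j}(\mathcal C_\tau)\,z^j=\prod_i\frac{(z)_{m_i}}{(z)_{a_i}(z)_{b_i}(z)_{c_i}^2}.$$
The ring is generated by Chern classes defined over $\mathbb F_p$, so $H^{2j}(\mathcal C_\tau)$ is a sum of copies of $\mathbb Q_\ell(-j)$. Poincaré duality in dimension $-\sum c_i^2$ now proves part 2 for $\mathcal X=\mathcal C_\tau$.

For general saturated $\mathcal X$, use induction on the number of strata. Choose a stratum $\mathcal C_\tau\subset\mathcal X$ that maximizes the sum of the orders of $G[p^j]$, $G[p^jF]$ and $G[p^jV]$ over $0\le j\le N$. It is the locus in $\mathcal X$ where each of these orders is at least its value on $\mathcal C_\tau$, so it is closed. Its open complement $\mathcal U$ is saturated.

Neither $\mathcal U$ nor $\mathcal C_\tau$ has compactly supported cohomology in odd degree. So neither does $\mathcal X$, and the excision sequence breaks into Frobenius-equivariant short exact sequences
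$$0\to H_c^{2k}(\mathcal U)\to H_c^{2k}(\mathcal X)\to H_c^{2k}(\mathcal C_\tau)\to0 .$$
This proves part 2. ∎

## 5. Proof of Theorem D

Let $p$ be odd. We use the classical proportions of invertible matrices among the alternating and the symmetric $n\times n$ matrices over $\mathbb F_q$ (see [Ma]):
$$\mathrm{alt}(n)=\begin{cases}(z)_n/(z^2)_{n/2}&n\text{ even},\\0&n\text{ odd},\end{cases}\qquad\quad \mathrm{sym}(n)=\frac{(z)_n}{(z^2)_{\lfloor n/2\rfloor}}.$$

### The strata

Let $(O,\sigma)$ be as in Proposition 2. A *symplectic Dieudonné module* is a Dieudonné module with a perfect alternating pairing $\psi\colon M\times M\to O[1/\pi]/O$ such that $\psi(Fx,y)=(\sigma^*\psi)(x,Vy)$. For $O=W(\mathbb F_q)$ these correspond to the pairs $(G,\lambda)$, by the compatibility of Dieudonné theory with Cartier duality [Fo, Ch. III, §5]. We prove (5) for every $(O,\sigma)$.

A *form* on a chain $E$ is a bilinear map $E\times E\to O[1/\pi]/O$ for which $E_0$ and $E_1$ are orthogonal and $\Pi$ is self-adjoint. Equivalently, it is a morphism from $E$ to the dual chain $E^\vee$. As in (7), a symplectic Dieudonné module amounts to a chain with a perfect alternating form, together with an isometry $\sigma^*E_1\to E_0$.

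We have $U(l,\varepsilon)^\vee\cong U(l,\varepsilon+l-1)$. So $E=E_\tau$ is isomorphic to its dual exactly when $a_i=b_i$ for all $i$. Assume this from now on.

Let $\mathrm{Perf}(E)$ and $\mathrm{Perf}(M)$ be the numbers of perfect alternating forms on the chain $E$ and on the module $M=E_1$. Any two perfect alternating forms on $M$ are isometric, because each admits a symplectic basis. So there are $|\mathrm{Aut}_O(M)|/\mathrm{Perf}(M)$ isometries between them. The required mass is zero if $\mathrm{Perf}(E)=0$. Otherwise it is
$$\frac{\mathrm{Perf}(E)}{|\mathrm{Aut}(E)|}\cdot\frac{|\mathrm{Aut}_O(M)|}{\mathrm{Perf}(M)}=\mu_\tau(z)\,\frac{\mathrm{Perf}(E)}{\mathrm{Perf}(M)}.\tag{15}$$

Every form on $U(l,\varepsilon)$ is symmetric, since $\psi(\Pi^ae,\Pi^be)=\psi(e,\Pi^{a+b}e)$ for the generator $e$. These forms make up a module of length $\lceil l/2\rceil$. So an alternating form on $E=\bigoplus_s U(l_s,\varepsilon_s)$ has zero diagonal blocks, and its blocks above the diagonal are arbitrary. Since $\sum_s\lceil l_s/2\rceil=|\tau|+\sum c_i$, the module of alternating forms on $E$ has length
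$$\tfrac12\Bigl(\operatorname{length}\mathrm{End}(E)-|\tau|-\sum c_i\Bigr).$$
Likewise, the module of alternating forms on $M$ has length $\frac12(\operatorname{length}\mathrm{End}_O(M)-|\tau|)$. By (10), the difference of these lengths is $\frac12\sum(c_i^2-c_i)$.

Whether a morphism $E\to E^\vee$ is invertible can be tested modulo the radical. There an alternating form gives, for each $i$:

- one arbitrary $a_i\times a_i$ matrix, pairing the summands $U(2i,1)$ with the summands $U(2i,0)$;
- two alternating $c_i\times c_i$ matrices, one for each of $U(2i-1,0)$ and $U(2i-1,1)$.

The reduction map is additive and surjective, so these matrices are independent and uniformly distributed. For $M$ we get one alternating $m_i\times m_i$ matrix for each $i$. Hence $\mathrm{Perf}(E)\neq0$ exactly when all $c_i$ are even, and then
$$\frac{\mathrm{Perf}(E)}{\mathrm{Perf}(M)}=\prod_i z^{-(c_i^2-c_i)/2}\,\frac{(z)_{a_i}\,\mathrm{alt}(c_i)^2}{\mathrm{alt}(m_i)}.$$
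Substituting in (15) gives (5). In the remaining cases the finite type stack $\mathcal S_\tau$ has no points over any finite field, so it is empty.

### The product formula

Since (5) holds for every $(O,\sigma)$, we may take $O=\mathbb F_q[[\pi]]$ and $\sigma=\mathrm{id}$. Compose the pairing with the residue map to $\mathbb F_q$. Our objects become symplectic $\mathbb F_q$-vector spaces $M$ with an operator $X$ that commutes with its adjoint $X^*$, such that $XX^*$ is nilpotent. We weight them by $T^{\dim M/2}$.

There is a canonical decomposition $M=M_+\oplus M_-\oplus M_0$, with $X$ invertible on $M_+$, with $X^*$ invertible on $M_-$, and with both nilpotent on $M_0$. The spaces $M_\pm$ are isotropic, dual to each other, and orthogonal to $M_0$. So giving $M_+\oplus M_-$ amounts to giving $M_+$ with a commuting pair of operators, one invertible and one nilpotent. As in §3, this part contributes $\prod_i(1-T^i)^{-1}$.

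On $M_0$, write $X=A+B$ with $A^*=-A$ and $B^*=B$. The conditions say that $A$ and $B$ commute and are nilpotent. Let $P_q(T)$ be the generating series of the masses of such triples $(M_0,A,B)$. It remains to prove that
$$P_q(T)=\prod_{i\ge1,\ j\ge0}(1-z^{2j+1}T^i)^{-1}.\tag{16}$$

We first compute the series $Q_q(T)$ obtained by dropping the condition that $B$ is nilpotent. Fix a vector space $M$ and a nilpotent operator $A$ with $\nu_i$ Jordan blocks of size $i$. Let $\mathcal A$ be the space of alternating forms for which $A$ is skew-adjoint.

On one Jordan block of size $i$ with generator $e$, a bilinear form $\omega$ making $A$ skew-adjoint is given by the arbitrary values $\omega(e,A^ke)$, $0\le k<i$. It is alternating when these vanish for even $k$, and symmetric when they vanish for odd $k$. It is perfect when the value at $k=i-1$ is nonzero. Decomposing forms on $M$ into blocks as before, we get
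$$2\dim\mathcal A=\dim\mathrm{End}(M,A)-\sum_{i\text{ odd}}\nu_i ,$$
and the proportion of perfect forms in $\mathcal A$ is
$$\theta=\prod_{i\text{ odd}}\mathrm{alt}(\nu_i)\prod_{i\text{ even}}\mathrm{sym}(\nu_i).$$

For perfect $\omega\in\mathcal A$, the map $B\mapsto\omega(B\,\cdot,\cdot)$ identifies the self-adjoint operators commuting with $A$ with $\mathcal A$. So this Jordan type contributes zero unless $\nu_i$ is even for all odd $i$. In that case its mass is
$$\frac{\theta\,|\mathcal A|^2}{|\mathrm{Aut}(M,A)|}=\prod_{i\text{ odd}}\frac{z^{\nu_i}}{(z^2)_{\nu_i/2}}\ \prod_{i\text{ even}}\frac1{(z^2)_{\lfloor\nu_i/2\rfloor}}.$$
Now sum over the $\nu_i$, using (11) with $z^2$ in place of $z$. An odd $i$ contributes $\prod_{j\ge1}(1-z^{2j}T^i)^{-1}$. An even $i=2k$ contributes
$$(1+T^k)\prod_{j\ge0}(1-z^{2j}T^{2k})^{-1}=(1-T^k)^{-1}\prod_{j\ge1}(1-z^{2j}T^{2k})^{-1}.$$
Therefore
$$Q_q(T)=\prod_{i\ge1,\ j\ge0}(1-z^{2j}T^i)^{-1}.\tag{17}$$

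On the other hand, the primary decomposition of the self-adjoint operator $B$ is orthogonal and is preserved by $A$. Consider the component belonging to a monic irreducible $f\in\mathbb F_q[\xi]$. The semisimple part $B_{\rm ss}$ makes it a vector space over $\mathbb F_q[\xi]/(f)$. Since $B_{\rm ss}$ is self-adjoint, the form is the trace of a unique symplectic form over that field. Over that field, $A$ and $B-B_{\rm ss}$ are commuting nilpotent operators, respectively skew-adjoint and self-adjoint. This construction is reversible, so
$$Q_q(T)=\prod_fP_{q^{\deg f}}(T^{\deg f}).\tag{18}$$

The identities (18), for all $q$, determine all the $P_q$ by induction on the degree in $T$. Indeed, the coefficient of $T^g$ on the right is $q$ times the coefficient of $T^g$ in $P_q$, plus an expression in lower coefficients of the series $P_{q^d}$.

Finally, $\prod_f(1-x^{\deg f})^{-1}=(1-qx)^{-1}$. Together with (17), this shows that the right side of (16) satisfies (18). This proves (16), and hence (6). ∎
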